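\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
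\newcommand{\IN}{I_N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sW}{\mathsf W}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\,\mathrm d}

\title[Sharp equivariant extension on real flag varieties]
{Sharp equivariant extension of $I_N$-finite distributions and hyperfunctions on real flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ and $Q=LN$ be parabolic subgroups of a real linear reductive group $G$. Xiao proved that $I_N$-finite tempered distributions with Casselman--Wallach coefficients extend $I_N$-finitely from $Q$-stable open subsets of $G/P$. We show that a distribution killed by $I_N^k$ has an extension killed by $I_N^{k+c}$, where $c$ is an explicit function of the infinitesimal character. This bound is attained for every $G$ and $Q$, and for $\mathrm{GL}_n(\mathbb R)$ and complex groups it is attained at every infinitesimal character. It holds on all $N$-stable open sets, and a Nash open set has the extension property exactly when it meets each $N$-orbit in a connected set. For bundles of finite rank, the same bound and the same criterion hold for hyperfunctions on arbitrary open sets, with no growth condition.
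\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Consider a real reductive group $G$ of the kind specified in Section~\ref{sec:conv}, together with parabolic subgroups $P=L_PU_P$ and $Q=LN\ne G$. A Casselman--Wallach representation $F$ of $L_P$ determines the unnormalized bundle $\cE_F=G\times^PF$ on $X=G/P$. For an open set $W\subset X$, we denote by $\cS'(W,\cE_F)$ the space of distributions on $W$ that extend to $X$, and call them \emph{tempered}. When $W$ is Nash, this is the usual notion. A distribution is \emph{$\IN$-finite} if it is killed by a power of the augmentation ideal $\IN\subset\cU(\fn)$.

Xiao \cite[Theorem~1]{Xia26} showed that, for $Q$-stable $W$, every $\IN$-finite element of $\cS'(W,\cE_F)$ has an $\IN$-finite extension to $X$, and that these elements form an exact functor of $F$. We ask which power of $\IN$ the extension needs, and on which open sets the theorem is true.

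To state the bound, take $Q$ to contain a minimal parabolic $P_0=M_0A_0N_0$, and choose a maximal torus $T_0\subset M_0$. Let $\Phi$, $\sW$ and $\rho$ be the root system, the Weyl group and the half-sum of positive roots for $\fh=(\ft_0\oplus\fa_0)_\C$. Let $H\in\fa_0\cap[\fg,\fg]$ be the grading element of $Q$: the simple roots in $\fn$ take the value $1$ on $H$, and the others vanish on it. For $\lambda\in\fh^*$ put
\begin{align}
 \Lambda(\lambda)&=\{\mu\in\sW\lambda:(\mu-\rho)|_{\ft_0}\text{ integrates to a character of }T_0\},\notag\\
 c_Q(\lambda)&=\max\{(\mu-\mu')(H):\mu,\mu'\in\Lambda(\lambda),\ \mu-\mu'\in\Z\Phi\}.\label{eq:c}
\end{align}
We use this only for infinitesimal characters of irreducible admissible representations, for which $\Lambda(\lambda)$ is not empty. For a Casselman--Wallach representation $\pi$ of $G$, let $c_Q(\pi)$ be the largest $c_Q(\lambda)$ among the infinitesimal characters occurring in the dual $\pi'$. Put $c_Q(F)=c_Q(C^\infty(X,\cE_F))$.

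Call an open set $W\subset X$ \emph{$N$-connected} if $W\cap Nx$ is connected for every $x\in W$.

\begin{maintheorem}\label{thm:main}
Let $W\subset X$ be open. In \textup{(i)} and \textup{(ii)}, assume that $W$ is $N$-stable, or that it is Nash and $N$-connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every Casselman--Wallach representation $F$ of $L_P$, each $T\in\cS'(W,\cE_F)$ with $\IN^kT=0$ has an extension $\widetilde T\in\cS'(X,\cE_F)$ with
\[
 \IN^{\,k+c_Q(F)}\,\widetilde T=0.
\]
\item The $\IN$-finite part of $\cS'(W,\cE_F)$ is an exact contravariant functor of $F$. For $F_1\hookrightarrow F_2$, an element killed by $\IN^k$ has a lift killed by $\IN^{k+c_Q(F_2)}$.
\item If $W$ is not $N$-connected, then for some character $F$ there is an $\fn$-invariant element of $\cS'(W,\cE_F)$ with no $\IN$-finite extension to $X$, even as a hyperfunction.
\end{enumerate}
\end{maintheorem}

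The loss $c_Q(F)$ does not depend on $k$, on $W$, or on the growth of $T$. It is zero for generic principal series (Remark~\ref{rem:generic}), and then invariant distributions have invariant extensions. On a $Q$-stable set, temperedness turns out to be automatic (Corollary~\ref{cor:auto}).

The constant is optimal already in the setting of \cite{Xia26}. Write $\rho_\fm$ for the half-sum of the positive roots of $M_0$.

\begin{maintheorem}\label{thm:sharp}
Let $P=P_0$, and let $W$ be the open $Q$-orbit. Assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is arbitrary and $\lambda=\omega+\rho_\fm$ is dominant, where $\omega$ is the highest weight of an irreducible algebraic representation.
\item $G$ is $\GL_n(\R)$ or a complex group, and $\lambda$ is the infinitesimal character of any irreducible admissible representation.
\end{enumerate}
Then there is a finite-dimensional $F$, for which $\cS'(X,\cE_F)$ has generalized infinitesimal character $\lambda$, with the following property. For every $k\ge1$, some $T\in\cS'(W,\cE_F)$ with $\IN^kT=0$ has no extension in $\cS'(X,\cE_F)$ killed by $\IN^{k+c_Q(\lambda)-1}$. If in \textup{(a)} the group is split and $\omega$ is regular, $F$ can be taken to be a character.
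\end{maintheorem}

For example, if $Q$ is a Borel subgroup of $\GL_n(\R)$ and $\lambda_1\ge\dots\ge\lambda_n$ are integers, the optimal loss is $\sum_{i<j}(\lambda_i-\lambda_j)$. Some restriction on $(G,\lambda)$ is needed in Theorem~\ref{thm:sharp} (Remark~\ref{rem:pgl}), and we do not determine the best constant in the remaining cases.

For hyperfunctions, neither growth nor semialgebraicity plays a role.

\begin{maintheorem}\label{thm:hyper}
An open set $W\subset X$ is $N$-connected if and only if, for every finite-dimensional $F$, every $\IN$-finite hyperfunction $T\in\cB(W,\cE_F)$ extends to an $\IN$-finite hyperfunction on $X$. In that case, if $\IN^kT=0$, there is an extension killed by $\IN^{k+c_Q(F)}$.
\end{maintheorem}

The extension problem comes from the Bruhat filtration of Casselman--Hecht--Mili\v ci\'c \cite{CHM00}. Abe \cite{Abe12} treated minimal $Q$ by continuing intertwining operators. Gourevitch--Sahi--Sayag \cite{GSS19} obtained generalized equivariant extensions of holonomic distributions from Bernstein's continuation of complex powers. Xiao's proof uses resolution of singularities. It preserves the exponent for distributions of normal order zero on one orbit at generic parameters \cite[Section~7]{Xia26}, but no bound is stated in general. Xiao--Yu \cite{XY26} give a cohomological proof for minimal $P$. For $W=X$, the exactness in Theorem~\ref{thm:main}(ii) is due to Chan--Wu--Yu--Zhang \cite[Theorem~14.3]{CWYZ26}, who derive it from an Artin--Rees lemma. Our proofs do not use these results.

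Theorem~\ref{thm:main} rests on the following equivariant Hahn--Banach theorem. Put $a_t=\exp(tH)$.

\begin{maintheorem}\label{thm:HB}
Let $\pi$ be a Casselman--Wallach representation of $G$, and let $\pi_1\subset\pi$ be a subspace stable under $\fg$, $N$ and all $a_t$. Every continuous linear form on $\pi_1$ killed by $\IN^k$ extends to a continuous linear form on $\pi$ killed by $\IN^{k+c_Q(\pi)}$.
\end{maintheorem}

Here the constant is optimal for all quasi-split groups and all infinitesimal characters (Proposition~\ref{prop:qs}).

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i), (ii)} for $N$-stable $W$ (assuming Theorem~\ref{thm:HB})]
Given $F_1\hookrightarrow F_2$, take $\pi=C^\infty(X,\cE_{F_2})$ and $\pi_1=C_c^\infty(W,\cE_{F_1})$. The set $W$ is $a_t$-stable by Lemma~\ref{lem:charts}(a), so Theorem~\ref{thm:HB} applies. The case $F_1=F_2$ is (i). In general, restricting the extension to $W$ gives the lift in (ii). The rest of (ii) is left exactness, which follows from Lemma~\ref{lem:exact}.
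\end{proof}

\subsection{Method and organization}

Start from any extension of $T$, and smooth it along $N$ with a kernel that reproduces polynomials of low degree. The result $S$ still extends $T$. Because of the smoothing, $S(a_{-t}v)$ decays quickly when $v\in\IN^m\pi$ with $m$ large. Its Laplace transform therefore continues meromorphically, and a finite sum of residues is an $\IN$-finite extension. The continuation adapts the classical method for the asymptotics of matrix coefficients; see \cite{CM82}, \cite[\S4.4]{Wal88} and \cite[\S15.2]{Wal92}. Residues of such transforms also define the resonant states of gradient flows \cite{DR19,Mor26}.

The exponent is controlled afterwards, by algebra. Applying $\fn$ repeatedly to $T$ and to a suitable extension leads to two invariant vectors. Their $H$-weights are constrained by the infinitesimal character, and their difference is the loss.

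For the lower bound we deform the inducing parameter. A family of extensions splits into eigenvectors indexed by Bruhat cells. The component of the open cell is the Knapp--Stein functional, and its poles can cancel only if all the other components are present. The same cancellation is familiar from Harish-Chandra's expansion of spherical functions.

Section~\ref{sec:conv} collects the background. Sections~\ref{sec:res} and~\ref{sec:order} prove Theorem~\ref{thm:HB}, and Section~\ref{sec:conn} completes the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:hyper} and~\ref{thm:sharp} are proved in Sections~\ref{sec:hyper} and~\ref{sec:sharp}.

\section{Notation and conventions}\label{sec:conv}

\subsection{Groups}

Throughout, $G$ is an open subgroup of the real points of a connected reductive algebraic group over $\R$, and $K$ is a maximal compact subgroup with $G=KA_0N_0$. We may take $P$ and $Q$ standard. Put $L_0=M_0A_0$. The restricted Weyl group is $\sW_0$, with longest element $w_0$ and representatives $\dot w\in K$. Positive roots in $\Phi$ are chosen compatibly with $N_0$. The half-sums of the roots in $\fn_0$ and in $\fn$ are $\rho_0$ and $\rho_\fn$. Both vanish on $\ft_0$, and $\rho=\rho_0+\rho_\fm$. The integrality condition defining $\Lambda(\lambda)$ is unchanged by $\mu\mapsto-\mu$ and by translation by $\Z\Phi$.

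We write $\cU(\cdot)$ for the complexified enveloping algebra and $\cZ(\cdot)$ for its centre. Let $\cU_j$ be the $j$-eigenspace of $\ad H$ on $\cU(\fn)$. The Lie algebra $\fn$ is generated by its part of degree one, so
\begin{equation}\label{eq:grading}
 \cU_j=\cU_1^{\,j},\qquad \IN^k=\cU_k\,\cU(\fn)=\cU(\fn)\,\cU_k.
\end{equation}
For an $\fn$-module $M$, the subspace killed by $\IN^k$ is $M^{\IN^k}$, and $M^{[\fn]}=\bigcup_kM^{\IN^k}$. A vector is \emph{finite} under an operator if a nonzero polynomial in that operator kills it. For fixed $k$, the truncated exponential
\begin{equation}\label{eq:e}
 e(n)=\sum_{j<k}\frac{(\log n)^j}{j!}\in\cU(\fn)/\IN^k
\end{equation}
is multiplicative and polynomial in $n\in N$.

\subsection{Flag varieties and their charts}

By the Bruhat decomposition, $X$ is a finite union of $Q$-orbits $NL\dot wP/P$, and each $L\dot wP/P$ is compact. A point $x=l\dot wP$ with $l\in L$ is fixed by $a_t$. The big cell $V_x=l\dot wU_P^-P/P$ is a free orbit of $U_x=(l\dot w)U_P^-(l\dot w)^{-1}$. Split the Lie algebra of $U_x$ as $\fu^+\oplus\fu^0\oplus\fu^-$ according to the sign of $\ad H$. Then
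\[
 (y^+,y^0,y^-)\longmapsto\exp(y^+)\exp(y^0)\exp(y^-)\,x
\]
is an analytic isomorphism from $\fu^+\times\fu^0\times\fu^-$ onto $V_x$. Similar charts are used in \cite[Section~3]{Xia26}.

\begin{lemma}[charts along an orbit]\label{lem:charts}
Put $O=Qx$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $N$-orbit in $X$ is stable under $a_t$.
\item $V_x\cap O=\{y^-=0\}$, and each set $\fu^+\times\{y^0\}\times\{0\}$ is an $N$-orbit.
\item Every $Q$-orbit meeting $V_x$ has $O$ in its closure. Finitely many charts $V_{x'}$ with $x'\in Lx$ cover $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $N$-orbit contains a fixed point of $a_t$, and $a_t$ normalizes $N$. This gives (a). Factoring $N$ into root subgroups shows that $Nx=\exp(\fu^+)x$. The second assertion of (b) follows, since $\exp\fu^0$ normalizes both $N$ and $\exp\fu^+$.

Every point of $V_x$ is $Q$-conjugate to a point of $\exp(\fu^-)x$, and $a_t$ contracts this set to $x$ as $t\to+\infty$. This proves the first assertion of (c). As $T_xO=\fu^+\oplus\fu^0$, the point $x$ is isolated in the $a_t$-stable set $O\cap\exp(\fu^-)x$. That set is therefore $\{x\}$, which completes (b). Finally, $\exp(\fu^0)x$ is open in the compact set $Lx$, and $O=NLx$.
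\end{proof}

\subsection{Bundles, distributions and hyperfunctions}

Sections of $\cE_F$ are functions $\phi:G\to F$ with $\phi(gp)=p^{-1}\phi(g)$. The space $\pi_F=C^\infty(X,\cE_F)$ is a Casselman--Wallach representation. In particular it has moderate growth and is killed by an ideal of finite codimension in $\cZ(\fg)$. Let $\cD'(W,\cE_F)$ be the dual of $C_c^\infty(W,\cE_F)$, with the contragredient actions. Let $\cS(W,\cE_F)$ be the closure of $C_c^\infty(W,\cE_F)$ in $\pi_F$. By the Hahn--Banach theorem, its dual is $\cS'(W,\cE_F)$. For Nash $W$ it is the space of Schwartz sections; see \cite[Theorem~5.4.1]{AG08} and \cite{CS21}.

\begin{lemma}\label{lem:exact}
For every open $W$, the functor $F\mapsto\cS'(W,\cE_F)$ is exact.
\end{lemma}

\begin{proof}
Let $\cS_W\subset C^\infty(K)$ be the closure of the functions compactly supported in the preimage of $W$. It is a nuclear Fr\'echet space, and $\cS(W,\cE_F)=(\cS_W\widehat\otimes F)^{K\cap P}$. Tensoring with $\cS_W$ is exact \cite[Lemma~A.3]{CHM00}. So are invariants of a compact group and duality of Fr\'echet spaces.
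\end{proof}

Suppose for the rest of this subsection that $\dim F<\infty$. We denote by $\cB(\cdot,\cE_F)\supset\cD'(\cdot,\cE_F)$ the sheaf of hyperfunction sections of $\cE_F^*$ tensored with the density bundle. We use the following standard facts; see \cite[Chapter~IX]{Hor90} and \cite{Kan88}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item The sheaf $\cB$ is flabby. Every section is a locally finite sum of sections whose supports are compact subsets of its own support.
\item The sections supported in a compact set are the continuous linear forms on the analytic germs along that set. In particular, $\cB(X,\cE_F)$ embeds in the algebraic dual of the space of $K$-finite vectors of $\pi_F$.
\item If $\Omega$ is connected, a hyperfunction or distribution on $\Omega\times V$ killed by the vector fields of $\Omega$ is the pullback of one on $V$.
\end{enumerate}

Over $V_x$ we trivialize homogeneous bundles by translating the fibre at $x$ with $U_x$. Then $\exp\fu^+$ acts by left translation in the first variable, and on $\cB(V_x,\cE_F)$
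\begin{equation}\label{eq:H}
 H=E^++E^-+B.
\end{equation}
Here $E^\pm$ is the linear vector field $-\ad H$ on $\fu^\pm$, and $B$ is a constant matrix. The three terms commute. We use eigencoordinates for $\ad H$, so that $E^+$ acts on monomials in $y^+$ with eigenvalues $\le0$.

\begin{lemma}[polynomial form]\label{lem:poly}
Let $\Sigma\subset\fu^0\times\fu^-$ be open, and let $I$ be the augmentation ideal of $\cU(\fu^+)$. A distribution or hyperfunction $T$ on $\fu^+\times\Sigma$ is killed by a power of $I$ if and only if it is a polynomial in $y^+$ whose coefficients are distributions, respectively hyperfunctions, on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that $I^kT=0$. Put $n=\exp y^+$, and write the map \eqref{eq:e} for the group $\exp\fu^+$ as $e(n)=\sum_je_j(n)u_j$, in a basis $(u_j)$ of $\cU(\fu^+)/I^k$. By the Leibniz rule, $\fu^+$ kills $T_i=\sum_je_j(n)\,u_ju_iT$. Thus $T_i$ comes from $\Sigma$ by (H3), and $T=\sum_ie_i(n^{-1})T_i$. The converse holds because a unipotent group acts locally unipotently on its polynomial functions.
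\end{proof}

\subsection{Infinitesimal characters}

Characters of $\cZ(\fg)$ and $\cZ(\fl)$ are labelled by their Harish-Chandra parameters in $\fh^*$. We need two classical results.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
\item There are homomorphisms $\psi,\psi':\cZ(\fg)\to\cZ(\fl)$ with $D-\psi(D)\in\cU(\fg)\fn$ and $D-\psi'(D)\in\fn\,\cU(\fg)$. The algebra $\cZ(\fl)$ is a finite module over the image of either one. The pullback of the character $\eta$ by $\psi$ is $\eta+\rho_\fn$. See \cite{CO75}.
\item If an $\fl$-module $V$ has generalized infinitesimal character $\eta$ and $E$ is a finite-dimensional $\fl$-module, then $E\otimes V$ is a finite direct sum of modules with generalized infinitesimal characters $\eta+\beta$, where $\beta$ is a weight of $E$. See \cite{Kos75} and \cite[Theorem~7.133]{KV95}.
\end{enumerate}

\section{Extension by residues}\label{sec:res}

\begin{lemma}\label{lem:q}
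Let $\cJ\subset\cZ(\fg)$ be an ideal of finite codimension. For every $m\ge1$ there is a monic polynomial $q_m$ of positive degree such that
\[
 q_m(H)\in\cU_m\,\cU(\fg)+\cJ\,\cU(\fg).
\]
Consequently, in a $\fg$-module killed by an ideal of finite codimension in $\cZ(\fg)$, every $\IN$-finite vector is $H$-finite.
\end{lemma}

\begin{proof}
We have $H\in\cZ(\fl)$, and $\cZ(\fl)/\psi'(\cJ)\cZ(\fl)$ is finite dimensional by (Z1). This gives $q_1$. Put $q_{m+1}(x)=q_1(x-m)q_m(x)$. The inclusion follows by induction, because $q_1(H-m)u=u\,q_1(H)$ for $u\in\cU_m$. For the last assertion, apply the principal anti-automorphism of $\cU(\fg)$.
\end{proof}

\begin{proposition}[$\IN$-finite extension]\label{prop:res}
Let $\pi_1\subset\pi$ be as in Theorem~\ref{thm:HB}, and let $T$ be a continuous linear form on $\pi_1$ with $\IN^kT=0$. Then $T$ has an $\IN$-finite extension $\widetilde T\in\pi'$. If some continuous extension of $T$ vanishes on a subspace $\pi_2\subset\pi$ stable under $N$ and all $a_t$, then $\widetilde T$ can be chosen to vanish on $\pi_2$.
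\end{proposition}

\begin{proof}
\emph{Smoothing.} Let $S_0\in\pi'$ be a continuous extension of $T$. For $v\in\pi_1$ and $\xi\in\fn$, the function $t\mapsto T(\exp(t\xi)v)$ has zero $k$th derivative. Hence $\xi\mapsto T(\exp(\xi)v)$ equals its Taylor polynomial of degree $k-1$. Choose $f\in C_c^\infty(N)$ such that $\int_Nf(n)p(\log n)\dd n=p(0)$ for all polynomials $p$ of degree less than $k$. Then
\[
 S(v)=\int_Nf(n)S_0(nv)\dd n
\]
is again a continuous extension of $T$.

\emph{Decay.} By moderate growth, there are $d\in\R$ and a continuous seminorm $\|\cdot\|$ with $|S_0(na_{-t}v)|\le e^{dt}\|v\|$ for $t\ge0$ and $n\in\supp f$. For $u\in\cU_m$ we have $a_{-t}u=e^{-mt}ua_{-t}$, and integration by parts moves $u$ onto $f$. Thus
\begin{equation}\label{eq:decay}
 |S(a_{-t}uv)|\le C_u\,e^{(d-m)t}\|v\|\qquad(u\in\cU_m,\ v\in\pi,\ t\ge0),
\end{equation}
with $d$ independent of $m$.

\emph{Continuation.} For $\re s>d$ put
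\[
 R(s,v)=\int_0^\infty e^{-st}S(a_{-t}v)\dd t.
\]
Then $R(s,(s+H)v)=S(v)$. Take $q_m$ from Lemma~\ref{lem:q} for the annihilator of $\pi$ in $\cZ(\fg)$, and define a polynomial $r_m$ by $q_m(x)-q_m(-s)=(s+x)r_m(s,x)$. We obtain
\begin{equation}\label{eq:cont}
 q_m(-s)R(s,v)=R(s,q_m(H)v)-S(r_m(s,H)v).
\end{equation}
On $\pi$ we have $q_m(H)=\sum_iu_iD_i$ with $u_i\in\cU_m$ and $D_i\in\cU(\fg)$. By \eqref{eq:decay}, the right side of \eqref{eq:cont} is holomorphic for $\re s>d-m$. It is bounded there by a continuous seminorm of $v$, locally uniformly in $s$. So $R(\cdot,v)$ is meromorphic on $\C$, and its residue at any point is a continuous linear form in $v$. Define
\[
 \widetilde T(v)=\sum_{s_0:\ q_k(-s_0)=0}\ \Res_{s=s_0}R(s,v).
\]
If $v\in\IN^m\pi=\cU_m\pi$, then $R(\cdot,v)$ is holomorphic for $\re s>d-m$ by \eqref{eq:decay}. Hence $\IN^m\widetilde T=0$ for large $m$.

\emph{Restriction.} Let $v\in\pi_1$. Then $a_{-t}q_k(H)v\in\cU_k\pi_1$, on which $S=T$ vanishes. By \eqref{eq:cont},
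\[
 R(s,v)=-T(r_k(s,H)v)/q_k(-s).
\]
This rational function equals $T(v)/s+O(s^{-2})$ at infinity, so its residues add up to $T(v)$. Thus $\widetilde T$ extends $T$. Finally, if $S_0$ vanishes on $\pi_2$, then so do $S$, $R(s,\cdot)$ and $\widetilde T$.
\end{proof}

\section{The order of an extension}\label{sec:order}

\begin{proposition}[lifting with bounded loss]\label{prop:order}
Let $V$ be the Harish-Chandra module of a Casselman--Wallach representation $\pi$. Let $M\subset(V^*)^{[\fn]}$ be a $\fg$-submodule, and let $M\to M'$ be a surjection of $\fg$-modules. Every $T\in M'$ killed by $\IN^k$ has a preimage killed by $\IN^{k+c_Q(\pi)}$.
\end{proposition}

\begin{proof}
After decomposing under $\cZ(\fg)$, we may assume that $V^*$ has generalized infinitesimal character $\lambda$. By (Z1), an ideal of finite codimension in $\cZ(\fl)$ kills $M^\fn$. By \eqref{eq:grading}, the $\fl$-module $M^{\IN^{j+1}}/M^{\IN^j}$ embeds in $\cU_j^*\otimes M^\fn$. It follows from (Z2) that $\cZ(\fl)$ acts locally finitely on $M$, and hence on $M'$.

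The space $(M')^{\IN^k}$ is $\fl$-stable. We may therefore assume that $T$ is a nonzero generalized eigenvector of $\cZ(\fl)$, with parameter $\eta$. Choose a preimage $S$ in the generalized $\eta$-eigenspace of $M$. Let $j$ and $m$ be the largest integers with $\cU_jT\ne0$ and $\cU_mS\ne0$. Since $j<k$, it suffices to prove that $m-j\le c_Q(\lambda)$.

The space $\cU_m\,\cU(\fl)S=\cU(\fl)\,\cU_mS$ is a nonzero $\fl$-submodule of $M^\fn$ and a quotient of $\cU_m\otimes\cU(\fl)S$. By (Z2), it contains a $\cZ(\fl)$-eigenvector $S'\ne0$ with parameter $\eta+\beta$, where $\beta$ is a weight of $\cU_m$. By (Z1),
\[
 \mu=\eta+\beta+\rho_\fn\in\sW\lambda.
\]
The same reasoning in $M'$ gives $\mu'=\eta+\beta'+\rho_\fn\in\sW\lambda$ for a weight $\beta'$ of $\cU_j$. Thus $\mu-\mu'\in\Z\Phi$ and $(\mu-\mu')(H)=m-j$.

It remains to arrange the integrality condition. Since $S'$ is a nonzero linear form on $V/\fn V$, this $(\fl,K\cap L)$-module has a nonzero quotient with infinitesimal character $-(\eta+\beta)$. By Harish-Chandra's subquotient theorem \cite[\S3.5]{Wal88}, that is the infinitesimal character of a principal series of $L$. Hence $(y(\eta+\beta)-\rho_\fm)|_{\ft_0}$ integrates to $T_0$ for some $y$ in the Weyl group of $(\fl_\C,\fh)$. The element $y$ fixes $H$ and $\rho_\fn$. So $y\mu$ and $y\mu'$ lie in $\Lambda(\lambda)$, and $m-j=(y\mu-y\mu')(H)\le c_Q(\lambda)$.
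\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:HB}]
Take $M=(\pi')^{[\fn]}$, and let $M'$ be its image under restriction to $\pi_1$. The given form lies in $M'$ by Proposition~\ref{prop:res}. Now apply Proposition~\ref{prop:order}.
\end{proof}

\begin{remark}[generic parameters]\label{rem:generic}
Let $\lambda=\lambda_0+\nu$ with $\lambda_0$ fixed and $\nu\in\fa_{0,\C}^*$. For $\nu$ outside a countable union of proper affine subspaces, the condition $y\lambda\in\Lambda(\lambda)$ forces $y$ to preserve $\fa_0^*$, and $y\lambda-y'\lambda\in\Z\Phi$ forces $y=y'$ on $\fa_0^*$. Then $y^{-1}H=y'^{-1}H$, so $c_Q(\lambda)=0$.
\end{remark}

\begin{remark}[other unipotent actions]
No bound of this kind holds for general unipotent actions. Take $\xi=y\partial_x$ on $\R^2$ and $T_j=\mathbf 1_{x>0}\,\delta^{(j)}(y)$ with $j\ge1$. Then $\xi T_j=0$ away from the origin. The distribution $\xi^jT_j=(-1)^jj!\,\delta^{(j-1)}(x)\delta(y)$ is nonzero on $x^{j-1}$, whereas $\xi^jS$ vanishes on $x^{j-1}$ for every $S$ supported at the origin. So no extension of $T_j|_{\R^2\setminus\{0\}}$ is killed by $\xi^j$.
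\end{remark}

\section{\texorpdfstring{$N$}{N}-connected open subsets}\label{sec:conn}

\subsection{Continuation along the orbits}

Let $\mathscr F$ be the sheaf $\cD'(\cdot,\cE_F)$, or the sheaf $\cB(\cdot,\cE_F)$ when $\dim F<\infty$. For $T\in\mathscr F(W)^{\IN^k}$ and $n\in N$, put
\[
 T_n=n\cdot\bigl(e(n^{-1})T\bigr)\in\mathscr F(nW)^{\IN^k},
\]
with $e$ as in \eqref{eq:e}.

\begin{lemma}[saturation]\label{lem:sat}
If $W$ is $N$-stable, then $T_n=T$ for all $n$, and $\supp T$ is $N$-stable. If $W$ is $N$-connected, restriction $\mathscr F(NW)^{\IN^k}\to\mathscr F(W)^{\IN^k}$ is bijective.
\end{lemma}

\begin{proof}
Let $\Omega\subset N$ be open and connected, and let $V\subset X$ be open with $\Omega^{-1}V\subset W$. Pullback by the submersion $(n,x)\mapsto n^{-1}x$ turns the family $T_n|_V$ into a generalized section on $\Omega\times V$. Its derivative along $n\exp(t\xi)$ at $t=0$ is $n\cdot((\xi-\xi)e(n^{-1})T)=0$. By (H3), $T_n|_V$ is independent of $n\in\Omega$.

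Hence the germ of $T_n$ at $x$ is locally constant on $\Omega_x=\{n:n^{-1}x\in W\}$. For $N$-stable $W$ this gives $T_n=T$, and so $\supp T\subset n\supp T$ for all $n$. In general, $n\mapsto n^{-1}x$ is an open map from $\Omega_x$ onto $W\cap Nx$ with connected fibres. If $W$ is $N$-connected, $\Omega_x$ is therefore connected, and the $T_n$ glue to an extension of $T$ to $NW$. By the first assertion, every extension killed by $\IN^k$ agrees with $T_n$ on $nW$, which proves uniqueness.
\end{proof}

\begin{lemma}[preservation of temperedness]\label{lem:temp}
Let $W$ be a Nash open set, and let $T\in\cD'(NW,\cE_F)$ be $\IN$-finite. If $T|_W$ is tempered, then so is $T$.
\end{lemma}

\begin{proof}
We may assume that $Z=X\setminus NW$ is not empty. Embed $X$ as a Nash submanifold of a Euclidean space, fix an algebraic norm $\|n\|\ge1$ on $N$, and put
\[
 r(x)=\sup_{n\in N}\min\bigl\{\|n\|^{-1},\ \dist(x,X\setminus nW)\bigr\}.
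\]
This function is semialgebraic and $1$-Lipschitz, and its zero set is $Z$. The \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR98} gives $\dist(x,Z)\le Cr(x)^\theta$ for some $\theta>0$.

Whitney's construction \cite[\S1.4]{Hor90} provides points $x_i\in NW$ and a locally finite smooth partition of unity $(\chi_i)$ on $NW$ such that, with $r_i=r(x_i)$,
\[
 \supp\chi_i\subset B(x_i,r_i/2),\qquad\|\chi_i\|_{C^m}\le C_mr_i^{-m},\qquad\sum_ir_i^{\dim X}<\infty.
\]
The sum is finite because the balls have bounded overlap. Choose $n_i$ with $\|n_i\|\le2/r_i$ and $\supp\chi_i\subset n_iW$.

We have $T=T_n$ by Lemma~\ref{lem:sat}. Since $T|_W$ is tempered and $\pi_F$ has moderate growth, there are $d$ and $m$ such that
\[
 |T(\phi)|\le C\|n\|^d\|\phi\|_{C^m}\qquad(n\in N,\ \phi\in C_c^\infty(nW,\cE_F)).
\]
The $C^m$-seminorms are taken in the compact picture, for a fixed seminorm on $F$. Now let $\phi\in C_c^\infty(NW,\cE_F)$. It vanishes near $Z$, so Taylor's formula gives $\|\chi_i\phi\|_{C^m}\le C_b\,r_i^{\theta b-m}\|\phi\|_{C^{m+b}}$ for every $b$. Therefore
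\[
 |T(\phi)|\le C_b'\,\|\phi\|_{C^{m+b}}\sum_ir_i^{\theta b-m-d},
\]
and the sum converges for large $b$.
\end{proof}

\begin{corollary}\label{cor:auto}
Every $\IN$-finite distribution on a $Q$-stable open set $W$ is tempered.
\end{corollary}

\begin{proof}
The union of the sets $L\dot wP/P$ contained in $W$ is compact. Let $W_1$ be a relatively compact Nash open neighbourhood of it in $W$. Then $NW_1=W$, and Lemma~\ref{lem:temp} applies to $W_1$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

Let $W$ be Nash and $N$-connected. By Lemmas~\ref{lem:sat} and~\ref{lem:temp}, restriction identifies $\cS'(NW,\cE_F)^{\IN^k}$ with $\cS'(W,\cE_F)^{\IN^k}$, naturally in $F$. So (i) and (ii) follow from the $N$-stable case.

For (iii), suppose that $W\cap Nx$ has two distinct components $\Omega$ and $\Omega'$, where $x=gP$. Let $v\in\bigwedge\fg$ span the top exterior power of the Lie algebra of $U_P$. Write $pv=\Delta(p)v$ for $p\in P$, and take $F=|\Delta|^s$. For $\phi\in\pi_F$, the function $h\mapsto\|hv\|^s\phi(h)$ descends to $X$, so it is bounded.

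The stabilizer $N_x$ of $x$ in $N$ is also the stabilizer of $gv$. Orbits of a unipotent group in a rational representation are closed. Hence $n\mapsto\|ngv\|$ is a positive proper semialgebraic function on the affine space $N/N_x$, and it grows at least like a positive power of the norm. For large $s$, it follows that $n\mapsto\phi(ng)$ is integrable on $N/N_x\simeq Nx$ for every $\phi\in\pi_F$. Thus
\[
 T(\phi)=\int_\Omega\phi(ng)\dd n\qquad(\phi\in C_c^\infty(W,\cE_F))
\]
is a tempered distribution on $W$.

For such $\phi$, the function $\mathbf 1_\Omega\phi$ is smooth on $Nx$. It is integrable, as is its derivative $\mathbf 1_\Omega\,\xi\phi$ along any $\xi\in\fn$. The flow of $\xi$ preserves the measure, so $T(\xi\phi)=0$. Thus $T$ is $\fn$-invariant. Its support contains $\Omega$ and misses $\Omega'$. An $\IN$-finite extension to $X$ would have $N$-stable support by Lemma~\ref{lem:sat}, which is impossible.\qed

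\section{Hyperfunctions}\label{sec:hyper}

Hyperfunctions do not satisfy the growth estimate of Section~\ref{sec:res}. We extend them one chart at a time, using the following lemma.

\begin{lemma}[Euler operators]\label{lem:euler}
Let $E=\sum_im_iy_i\partial_{y_i}$ act in the second variable of $\R^p\times\R^q$, where the $m_i$ are positive integers.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On the space $\cB_0$ of hyperfunctions supported in $\R^p\times\{0\}$, every eigenvalue of $E$ lies in $\Z_{\le0}$.
\item If $C\subset\R^p$ is closed, every $E$-finite hyperfunction on the complement of $C\times\{0\}$ has an $E$-finite extension to $\R^p\times\R^q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The transpose of $E$ multiplies $y^\alpha$ by $d(\alpha)=-\sum_im_i(\alpha_i+1)$. Let $h:\Z_{\le0}\to\C$ have polynomial growth, and let $C'\subset\R^p$ be compact. By Cauchy's estimates,
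\[
 \sum_\alpha\phi_\alpha(b)y^\alpha\longmapsto\sum_\alpha h(d(\alpha))\phi_\alpha(b)y^\alpha
\]
is continuous on the analytic germs along $C'\times\{0\}$, compatibly with restriction to smaller $C'$. By (H2), its transpose acts on the compactly supported elements of $\cB_0$ without enlarging supports. By (H1), it extends uniquely to an operator $h(E)$ on $\cB_0$ with the same property. The map $h\mapsto h(E)$ is an algebra homomorphism, and it has the usual meaning for polynomials. Taking $h(x)=(x-s)^{-1}$ with $s\notin\Z_{\le0}$ proves (a).

For (b), suppose that $r(E)T=0$ with $r$ a nonzero polynomial, and let $S$ be any extension of $T$. Then $S'=r(E)S$ is supported in $C\times\{0\}$. Let $h$ equal $1/r$ where $r\ne0$, and $0$ elsewhere. Then $S-h(E)S'$ extends $T$. It is killed by $r(E)^2$, because $r(1-rh)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
The necessity of $N$-connectedness is Theorem~\ref{thm:main}(iii). Once an $\IN$-finite extension is known to exist, the bound follows from (H2) and Proposition~\ref{prop:order}. By Lemma~\ref{lem:sat}, we may assume that $W$ is $N$-stable.

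Exhaust $X$ by $Q$-stable open sets, adding one orbit at a time, and cover each orbit by finitely many charts $V_x$. Lemma~\ref{lem:charts} then reduces us to the following step: if $W$ contains $V_x\setminus Qx$, extend $T$ to the $N$-stable open set $W\cup V_x$. In this situation
\[
 V_x\setminus W=\fu^+\times C\times\{0\}
\]
for a closed set $C\subset\fu^0$.

By Lemma~\ref{lem:poly}, $T|_{V_x\cap W}$ is a polynomial in $y^+$, so it is $E^+$-finite. The annihilator of $\pi_F$ in $\cZ(\fg)$ acts by the zero differential operator, so $T$ is $H$-finite by Lemma~\ref{lem:q}. By \eqref{eq:H}, $T|_{V_x\cap W}$ is then $E^-$-finite, and so is each scalar coefficient of the polynomial. Extend these coefficients by Lemma~\ref{lem:euler}(b). We obtain an extension $\widetilde T$ to $V_x$ that is $H$-finite and polynomial in $y^+$.

We claim that $\widetilde T$ is $\IN$-finite. Let $u\in\cU_m$ with $m\ge k$, where $\IN^kT=0$. Since $\ad\fu^+$ is locally nilpotent on $\cU(\fn)$, Lemma~\ref{lem:poly} shows that $u\widetilde T$ is a polynomial in $y^+$. Its coefficients are supported in $\{y^-=0\}$, because $uT=0$. It is also $H$-finite, and every eigenvalue of $H$ occurring in it is $m$ plus an eigenvalue occurring in $\widetilde T$.

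On the other hand, $u\widetilde T$ generates a finite-dimensional space under $E^+$, $E^-$ and $B$. There the eigenvalues of $E^+$ are $\le0$, and so are those of $E^-$, by Lemma~\ref{lem:euler}(a). By \eqref{eq:H}, the eigenvalues of $H$ on this space have real part at most $\|B\|$. Hence $\cU_m\widetilde T=0$ for large $m$. Gluing $\widetilde T$ to $T$ completes the step.
\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

In this section $P=P_0$, and a \emph{cell} is an $N_0$-orbit in $X$.

\subsection{Formal deformation}

Let $\tau$ be an irreducible finite-dimensional representation of $L_0$, and let $\lambda-\rho$ be the highest weight of $\tau^*$. Let $\fz\subset\fh$ be the centre of $\fl_{0,\C}$, and put $\zeta=\lambda|_\fz$. For $z\in\fa_{0,\C}^*$, distributions with coefficient $\tau_z=\tau\otimes e^{-z}$ have infinitesimal character $\lambda+z$. In the compact picture all $\pi_{\tau_z}$ have the same underlying space $\cV$, and $\fg$ acts polynomially in $z$.

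Let $\cR=\C[[z]]$, with maximal ideal $\fM$ and fraction field $\cK$. Put $F_r=\tau\otimes(\cR/\fM^r)^*$, where $ma\in M_0A_0$ acts on the second factor by the transpose of multiplication by $a^{-z}$. Then $\tau=F_1\subset F_2\subset\cdots$, and
\[
 \cS'(X,\cE_{F_r})=\cV'\otimes\cR/\fM^r.
\]
The inverse limit $\cM=\cV'[[z]]$ is a torsion-free $\cR$-module. On it $\fg$ acts $\cR$-linearly, with infinitesimal character $\lambda+z$.

\begin{lemma}[depth of an eigenvector]\label{lem:depth}
Let $w\in\sW_0$ and $h\in\C$. Suppose that $0\ne S\in\cK\otimes_\cR\cM$ satisfies $HS=(h+(wz)(H))S$ and $\IN^cS=0$. Then $(w\zeta-\rho_0)(H)-h$ is an integer less than $c$.
\end{lemma}

\begin{proof}
Let $j<c$ be maximal with $\cU_jS\ne0$. The space $\cU_jS$ consists of $\fn$-invariants. By (Z1), it is killed by $\prod_{y\in\sW}\bigl(H+\rho_0(H)-(\lambda+z)(yH)\bigr)$. So for some $y$,
\[
 h+j+(wz)(H)+\rho_0(H)=(\lambda+z)(yH)\quad\text{in }\cR.
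\]
The linear terms show that $w^{-1}H$ is the orthogonal projection of $yH\in i\ft_0\oplus\fa_0$ to $\fa_0$. These two vectors have the same length, so they are equal. The constant terms now give $j=(w\zeta-\rho_0)(H)-h$.
\end{proof}

Filter distributions by their supports, using an increasing sequence of closed sets that adds one cell at a time.

\begin{lemma}[weights on a cell]\label{lem:cell}
The graded piece of $\cS'(X,\cE_{F_r})^{[\fn_0]}$ for the cell of $w$ embeds in a direct sum of finite-dimensional spaces on which $\fz$ acts by
\[
 w(\zeta+z)-\rho_0-\beta.
\]
Here $\beta$ runs over the restrictions to $\fz$ of sums of roots in $\fn_0$. The summand with $\beta=0$ is $F_r^*$.
\end{lemma}

\begin{proof}
Use Lemmas~\ref{lem:charts} and~\ref{lem:poly} with $P_0$ in place of $Q$ and $x=\dot wP_0$, so that $\fu^0=0$. Restriction to $V_x$ embeds the graded piece in the tensor product of $F_r^*$, the polynomials on $\fu^+$, and the distributions on $\fu^-$ supported at $0$. Integration over the cell has weight $w(\zeta+z-\rho_0)-(\rho_0-w\rho_0)$. Each coordinate on $\fu^+$ and each derivative on $\fu^-$ subtracts a root of $\fn_0$.
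\end{proof}

Put $\gamma=w_0\zeta-\rho_0$. Let $J_r$ be the generalized $\gamma$-weight space of $\fz$ in $\cS'(X,\cE_{F_r})^{[\fn_0]}$, and put $J=\varprojlim J_r\subset\cM$. Fix a subgroup $\Gamma\subset\sW_0$ that is generated by reflections and contains every $u$ with $u\zeta-\zeta\in\Z\Phi|_\fz$. Let $\varpi\in\cR$ be a product of linear forms, one defining each reflecting hyperplane of $\Gamma$. For $Y\in\fa_0$ put
\[
 D_w(Y)=Y-\gamma(Y)-(wz)(Y).
\]
By Lemma~\ref{lem:cell}, each $J_r$ is finite dimensional. Moreover, the graded piece of $J$ for the cell of $w$ is killed by all $D_w(Y)$, and it is zero unless $w\in w_0\Gamma$.

\subsection{Cancellation of poles}

Fix $v^*\in\tau^*$. For $\phi\in\cV$, let $\phi_z\in\pi_{\tau_z}$ be the corresponding section. The Knapp--Stein functional
\[
 \Theta_z(\phi)=\int_{N_0}\langle v^*,\phi_z(n\dot w_0)\rangle\dd n
\]
converges for $z$ in an open set, and it continues meromorphically with values in $\cV'$; see \cite{KS80} and \cite[\S10.1]{Wal92}. It is $\fn_0$-invariant of weight $\gamma+w_0z$, so its expansion at $0$ is an element $\Theta\in\cK\otimes J$. Its restriction $\Theta^\circ$ to the open cell has no poles. We write $\Theta^\circ_r$ for the reduction of $\Theta^\circ$ modulo $\fM^r$.

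\begin{lemma}\label{lem:poles}
Let $S\in J$ restrict to $\Theta^\circ$. Then $S=\sum_{w\in w_0\Gamma}S_w$, where $S_w\in\cK\,\cU(\fa_0)S$ is killed by all $D_w(Y)$, and $S_{w_0}=\Theta$. For all $\phi\in\cV$ we have $\varpi S_w(\phi)\in\cR$ and
\[
 \bigl(\varpi S_w(\phi)\bigr)(0)=\det(w_0w)\,\bigl(\varpi\Theta(\phi)\bigr)(0).
\]
\end{lemma}

\begin{proof}
Let $\mathfrak d_w$ be the maximal ideal of $\cK\otimes\cU(\fa_0)$ generated by the $D_w(Y)$. These ideals are distinct, and their product over $w_0\Gamma$ kills $\cK\otimes J$. The Chinese remainder theorem gives the decomposition. The difference $S_{w_0}-\Theta$ is killed by $\mathfrak d_{w_0}$. It vanishes on the open cell, so it is also killed by the product of the other ideals. Hence it is zero.

Put $b_w=S_w(\phi)\in\cK$. A product $D$ of operators $D_v(Y)$ acts on $S_w$ by the product $D[w]$ of the linear forms $(wz-vz)(Y)$. Since $DS\in\cM$,
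\begin{equation}\label{eq:regular}
 \sum_wD[w]\,b_w\in\cR.
\end{equation}
Let $\fp\subset\cR$ be a prime ideal of height one. Write $v\sim w$ if $(wz-vz)(Y)\in\fp$ for all $Y$. The ideal $\fp$ cannot contain two independent linear forms. So if $v\sim w$ and $v\ne w$, then $v=ws$ for a reflection $s\in\Gamma$, and $\fp$ is generated by the corresponding factor of $\varpi$.

Choose $D=\prod_{v\not\sim w}D_v(Y_v)$ with $D[w]\notin\fp$. If the class of $w$ is $\{w\}$, then \eqref{eq:regular} gives $b_w\in\cR_\fp$. Suppose that the class is $\{w,ws\}$. Applying \eqref{eq:regular} to $DD_{ws}(Y)$ and to $DD_w(Y)$ shows that $b_w$ and $b_{ws}$ have at most simple poles along $\fp$. Since $D[w]\equiv D[ws]$ modulo $\fp$, applying it to $D$ then gives $b_w+b_{ws}\in\cR_\fp$.

As $\cR$ is factorial, we conclude that $\varpi b_w\in\cR$, and that $\varpi(b_w+b_{ws})$ vanishes at $0$ for every reflection $s\in\Gamma$. These reflections generate $\Gamma$, so the formula follows.
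\end{proof}

\begin{proposition}[lower bound]\label{prop:lower}
Assume that
\begin{equation}\label{eq:star}
 \varpi(z)\Theta_z(\phi)\text{ is holomorphic and nonzero at }z=0\text{ for some }\phi\in\cV.
\end{equation}
Let $w\in w_0\Gamma$, and suppose that $c=(w\zeta-w_0\zeta)(H)$ is a nonnegative integer. Then, for some $r$, no element of $\cS'(X,\cE_{F_r})$ extending $\Theta^\circ_r$ is killed by $\IN^c$.
\end{proposition}

\begin{proof}
Suppose that such an extension exists for every $r$. Apply Proposition~\ref{prop:res} with $P_0$ in place of $Q$ and with $\pi_2=\IN^c\pi_{F_r}$, which is $P_0$-stable. This shows that the extension can be taken in $\cS'(X,\cE_{F_r})^{[\fn_0]}$. Projecting to the generalized weight $\gamma$, we can take it in $J_r$.

The extensions in $J_r$ killed by $\IN^c$ thus form an inverse system of nonempty finite-dimensional affine spaces. Images in such a system stabilize, so its limit is not empty. We obtain $S\in J$ that restricts to $\Theta^\circ$ and satisfies $\IN^cS=0$. Since $\fa_0$ normalizes $\IN^c$, also $\IN^cS_w=0$. By \eqref{eq:star} and Lemma~\ref{lem:poles}, $S_w\ne0$. Lemma~\ref{lem:depth} with $h=\gamma(H)$ now gives $(w\zeta-w_0\zeta)(H)<c$, a contradiction.
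\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{ssec:proof}

Put $c=c_Q(\lambda)$.

\emph{Reduction to the open cell.} It suffices to find $\tau$, with parameter in $\sW\lambda$, and $r$ such that $\Theta_r^\circ$ has no extension killed by $\IN^c$. Indeed, the open $Q$-orbit is $W\simeq N\times X_L$, where $X_L=L\dot w_0P_0/P_0$. Since $N_0=N(N_0\cap L)$, we have $\Theta_r^\circ(\phi)=\vartheta^\circ\bigl(\int_N(n^{-1}\phi)|_{X_L}\dd n\bigr)$, where $\vartheta^\circ$ is integration over the open cell of $X_L$. The density of $\vartheta^\circ$ is bounded by a negative power of the distance to the boundary of that cell, so $\vartheta^\circ$ extends to a distribution $\vartheta$ on $X_L$. Choose a nontrivial continuous homomorphism $\kappa:N\to\R$, and define a distribution on $W$ by
\[
 T^{(k)}(\phi)=\vartheta\Bigl(\int_N\kappa(n)^{k-1}(n^{-1}\phi)|_{X_L}\dd n\Bigr).
\]
It is killed by $\IN^k$, and it is tempered by Corollary~\ref{cor:auto}. If $\mathrm d\kappa(\xi)\ne0$, then $\xi^{k-1}T^{(k)}$ is a nonzero multiple of $T^{(1)}$, which extends $\Theta_r^\circ$. An extension of $T^{(k)}$ killed by $\IN^{k+c-1}$ would thus produce an extension of $\Theta_r^\circ$ killed by $\IN^c$.

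\emph{Case \textup{(a)}.} Let $V_\omega$ have highest weight $\omega$. Take $\tau=(V_\omega^{N_0})^*\otimes e^{\rho_0}$, whose parameter is $\omega+\rho_\fm=\lambda$, and take $\Gamma=\sW_0$. Choose a nonzero $N_0$-invariant linear form $\ell$ on $V_\omega$, and define $f(g)\in(V_\omega^{N_0})^*$ by $f(g)(v)=\ell(gv)$. Then $f(n\dot w_0)=f(\dot w_0)$ for $n\in N_0$. This vector is nonzero, because $V_\omega=\fn_0V_\omega\oplus\dot w_0V_\omega^{N_0}$. Choose $v^*$ with $\langle v^*,f(\dot w_0)\rangle=1$.

For $\phi=f|_K$ we have $\phi_z(g)=a(g)^{z-\rho_0}f(g)$, where $a(g)$ is the Iwasawa $A_0$-component. Hence
\[
 \Theta_z(\phi)=\int_{N_0}a(n\dot w_0)^{z-\rho_0}\dd n
\]
is Harish-Chandra's $\mathbf c$-function. By the Gindikin--Karpelevich formula \cite[Chapter~IV, \S6]{Hel84}, near $z=0$ it equals $\prod_\alpha\langle z,\alpha\rangle^{-1}$ times a holomorphic unit, the product being over the indivisible positive restricted roots. So \eqref{eq:star} holds.

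Proposition~\ref{prop:lower} with $w=1$, together with the reduction above, shows that the loss is at least $\lambda(H-w_0H)$. By Theorem~\ref{thm:main}, this number is at most $c$. It is also at least $c$, because $\lambda$ and $H$ are dominant and $w_0H$ is antidominant. This proves case (a).

\emph{Case \textup{(b)}.} Here $L_0$ is abelian and $\fz=\fh$. Choose $\mu,\mu'$ attaining the maximum in \eqref{eq:c}. The group $\sW'=\{y\in\sW:y\mu'-\mu'\in\Z\Phi\}$ is the Weyl group of the integral root system $\Phi'$ of $\mu'$ \cite[Theorem~3.4]{Hum08}. As $H$ is dominant, we may assume that $\mu'$ is antidominant for $\Phi'$ and that $\mu=y_0\mu'$, with $y_0$ the longest element of $\sW'$.

For $\GL_n(\R)$ we have $\sW=\sW_0$. For a complex group, $\sW_0$ is the diagonal of $\sW=\sW_0\times\sW_0$, and the condition $\mu'\in\Lambda(\lambda)$ makes $\Phi'$ the same in the two factors. In either case $\sW'\cap\sW_0$ is generated by reflections of $\fa_0$ and contains $y_0$. Put
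\[
 \zeta=w_0\mu',\qquad\Gamma=w_0(\sW'\cap\sW_0)w_0,\qquad w=y_0w_0\in w_0\Gamma.
\]
Then $(w\zeta-w_0\zeta)(H)=c$, and it remains to arrange \eqref{eq:star}.

Take $\tau=\chi^{-1}e^{\rho_0}$, where $\chi$ is a character of $L_0$ with differential $\zeta$. For $\GL_n(\R)$, choose the signs in $\chi$ so that $\chi_i(x)/\chi_j(x)=x^{\zeta_i-\zeta_j}$ whenever the exponent is an integer. Let $\mathbb F$ be $\R$ or $\C$, according to the case. For a positive restricted root $\alpha$ with $s_\alpha\in\Gamma$, the character $\chi\circ\alpha^\vee$ of $\mathbb F^\times$ is then $x^a$, respectively $x^a\bar x^b$, with integers $a,b\ge0$. For the other roots its differential is not integral.

The functional $\Theta_z$ is the long intertwining operator $\mathcal A_z$ followed by evaluation at the identity. This operator is a product with one factor for each positive restricted root \cite{KS80}. The factor for $\alpha$ is induced from the operator for $\mathrm{SL}_2(\mathbb F)$, which in the noncompact picture is convolution with $(\chi e^z)(\alpha^\vee(x))^{-1}|x|_{\mathbb F}^{-1}$. If $s_\alpha\notin\Gamma$, it is holomorphic and invertible at $z=0$. If $s_\alpha\in\Gamma$, it has a simple pole along $\langle z,\alpha\rangle=0$, with residue a nonzero multiple of $\partial^a$, respectively $\partial^a\bar\partial^b$ \cite{GS64}. This residue is an elliptic operator on $\mathbb P^1(\mathbb F)$, so its kernel is finite dimensional.

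Thus $\varpi(z)\mathcal A_z$ is holomorphic at $0$. Its value there is a composite of maps whose kernels are induced from finite-dimensional representations of non-minimal parabolics. Count the dimension of the sum of the $K$-types with Casimir eigenvalue at most $t^2$. By Weyl's law, it has order $t^{\dim X}$ in $\cV$, and it is $O(t^{\dim X-1})$ in each kernel. So the composite is nonzero. It is $G$-equivariant, and \eqref{eq:star} follows.

\emph{Line bundles.} Return to (a), with $G$ split and $\lambda=\omega$ regular. We show that $r=1$ suffices. Suppose that $\Theta^\circ_1$ has an extension $S^0$ killed by $\IN^c$. As in Proposition~\ref{prop:lower}, we can take $S^0\in J_1$. By Theorem~\ref{thm:main}(ii) for $P_0$, the maps $J_{r+1}\to J_r$ are onto, so $S^0$ lifts to some $S\in J$. By Lemma~\ref{lem:cell}, the restriction of $S$ to the open cell lies in $(1+\fM)\Theta^\circ$. After rescaling, it is $\Theta^\circ$.

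Apply Lemma~\ref{lem:poles}. The component $S_1$ is a $\cK$-multiple of $\prod_{w\ne1}D_w(Y_w)S$ for suitable $Y_w$, so it is supported at the base point. Hence $R=\varpi S_1$ belongs to the Verma module over $\cR$ with highest weight $\omega+z-\rho$. Its weight is smaller than the highest weight by $\beta=\omega-w_0\omega$. Its value $R(0)=\pm(\varpi\Theta)(0)$ is nonzero and $\fn_0$-invariant. Writing $M(\nu)$ for the Verma module with highest weight $\nu-\rho$, we see that $R(0)$ generates the simple socle $M(w_0\omega)$ of $M(\omega)$.

Let $(M^i)$ be the Jantzen filtration of $M(\omega)$ along the line $z=t\rho$. Jantzen's sum formula states that $\sum_{i>0}\operatorname{ch}M^i=\sum_{\alpha>0}\operatorname{ch}M(s_\alpha\omega)$. The socle occurs exactly once in $M(\omega)$ and in each $M(s_\alpha\omega)$. For these facts see \cite[\S\S4.10, 5.3]{Hum08}. So $R(0)\notin M^{d+1}$, where $d=\deg\varpi$ is the number of positive roots. By the definition of the filtration, there is $u\in\cU(\fn_0)$ of weight $\beta$ such that $uR$, restricted to the line, is not divisible by $t^{d+1}$.

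By Lemma~\ref{lem:cell}, the weight $\omega-\rho$ occurs only on the closed cell. So $uS$ has weight $\omega+z-\rho$, which forces $uS_w=0$ for $w\ne1$. Thus $uR=\varpi\,uS$, and therefore $uS^0\ne0$. But $\beta(H)=c$, so $u\in\cU(\fn_0\cap\fl)\,\cU_c$ kills $S^0$. This contradiction completes the proof.\qed

\subsection{Other infinitesimal characters}

\begin{proposition}\label{prop:qs}
Let $G$ be quasi-split, and suppose that $\Lambda(\lambda)\ne\varnothing$. In Theorem~\ref{thm:HB}, no constant smaller than $c_Q(\lambda)$ works for all $\pi$ whose dual has generalized infinitesimal character $\lambda$.
\end{proposition}

\begin{proof}
Put $c=c_Q(\lambda)$, and choose $\mu,\mu'$ attaining \eqref{eq:c} with $\mu$ dominant for its integral roots. As $L_0$ is abelian, there is a character $\tau$ with $\zeta=\mu$. The distributions supported at the base point form $M(\mu)$. This module contains an $\fn_0$-invariant vector $T\ne0$ of weight $\mu'-\rho$ \cite[\S4.6]{Hum08}. Regard $T$ as a linear form on the space $\pi_1\subset\pi_{F_r}$ of sections whose Taylor series at the base point has coefficients in $F_1$. This space is stable under $\fg$ and $P_0$.

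Any continuous extension of $T$ is supported at the base point. It is therefore a lift of $T$ to the Verma module over $\cR/\fM^r$. Suppose that for every $r$ some lift is killed by $\IN^c$. Taking weight components and an inverse limit as in Proposition~\ref{prop:lower}, we obtain $0\ne S\in\cM$ of weight $\mu'+z-\rho$ with $\IN^cS=0$. Lemma~\ref{lem:depth} with $w=1$ gives $(\mu-\mu')(H)<c$, a contradiction.
\end{proof}

\begin{remark}\label{rem:pgl}
The corresponding statement for Theorem~\ref{thm:main}(i) is false. Let $G=\mathrm{PGL}_2(\R)$, identify $L_0$ with $\R^\times$ by the positive root $\alpha$, and suppose that $n=\langle\lambda,\alpha^\vee\rangle$ is odd. For indecomposable $F$, the characters of $L_0$ that occur on the two cells differ by $|x|^{\pm n}x^j$ with $j\in\Z$, which is never trivial. So $\cS'(X,\cE_F)^{[\fn]}$ is the direct sum of its two graded pieces as a $\fg$-module. No order is lost in extending from the open cell, although $c_Q(\lambda)=|n|$.
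\end{remark}

\end{document}
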